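# One Taylor inequality for Geyer's theorem on Newton estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geyer proved that if a log likelihood converges in law in $C^2$ to a quadratic log likelihood whose Hessian is invariant in law, then Newton estimators are asymptotically mixed normal. This holds both for one Newton step and for Newton's method iterated to convergence. His proof treats the two estimators separately, and for the second it imports a convergence theorem for Newton's method. We give one short, self-contained proof for any number of steps, finite or infinite. Its analytic part is a first-order Taylor inequality evaluated at two points. Normality comes from one change of measure, with no conditioning.

## 1. The theorem

Let $C^2$ be the space of twice continuously differentiable functions on $\mathbb R^p$, with the separable metrizable topology of locally uniform convergence of the function and its first two derivatives. Vectors carry the Euclidean norm and matrices the operator norm. The symbol $\Rightarrow$ denotes convergence in law.

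For $f\in C^2$ put
$$
H_f=-\nabla^2 f,\qquad N_f(x)=x+H_f(x)^{-1}\nabla f(x).
$$
The Newton step $N_f(x)$ is defined when $H_f(x)$ is positive definite. Write $N_f^k$ for the $k$-th iterate, and $N_f^\infty(x)=\lim_k N_f^k(x)$ when the limit exists. Square roots are symmetric square roots of positive definite matrices.

As in [4], an undefined quantity takes an extra isolated value, "not an object", which propagates through all operations. All maps used below are then Borel, because each operation is continuous on an open set and constant off it, or is a pointwise limit of Borel maps.

An *LAMN model* in the sense of [4] is a family of probability measures $(P_t)_{t\in\mathbb R^p}$ with
$$
\frac{dP_t}{dP_0}=e^{q(t)},\qquad q(t)=t'Z-\tfrac12t'Kt, \tag{1}
$$
where the symmetric random matrix $K$ is almost surely positive definite and has the same law under every $P_t$. The true parameter is $0$, so $q$, $Z$ and $K$ have their laws under $P_0$. We do not assume that $Z$ is conditionally normal.

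**Theorem (Geyer).** *Suppose $(q_n,\tilde\delta_n)\Rightarrow(q,\tilde\delta)$ in $C^2\times\mathbb R^p$, where $q$ is the log likelihood of an LAMN model. Fix $k\in\{1,2,\dots,\infty\}$, and put $\hat\delta_n=N_{q_n}^k(\tilde\delta_n)$ and $H_n=H_{q_n}$. Then*
$$
\bigl(q_n,\ \tilde\delta_n,\ H_n(\tilde\delta_n),\ H_n(\hat\delta_n),\ \hat\delta_n,\ H_n(\hat\delta_n)^{1/2}\hat\delta_n\bigr)
\Rightarrow
\bigl(q,\ \tilde\delta,\ K,\ K,\ K^{-1}Z,\ K^{-1/2}Z\bigr). \tag{2}
$$
*Moreover, $K^{-1/2}Z$ is $\mathcal N(0,I)$ and independent of $K$. In particular, if $K$ is constant, then $\hat\delta_n\Rightarrow\mathcal N(0,K^{-1})$.*

The case $k=1$ is Theorem 4.3 and Corollary 4.4 of [4], and the case $k=\infty$ is its Theorem B.3. We follow the numbering of the arXiv version whose first section is the Disclaimer.

## 2. Previous proofs and what is new

The simplest complete proof of this statement that I know is Geyer's own. He proves that $(f,x)\mapsto N_f(x)$ is continuous at strictly concave quadratics and applies the mapping theorem. Normality comes from conditional moment generating functions, following Le Cam's theory [8]. For $k=\infty$ he needs a second, much longer continuity proof. It compares boundary and interior values of the objective, constructs an interior maximizer, quotes a theorem and an example of Veselić to show that the iterates converge to that maximizer, and then shows that the maximizers converge.

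Related results cover parts of the statement:

- The classical one-step argument [10, §5.7] does not address convergence of the iteration.
- Sweeting [9] derives normality of randomly normalized maximum likelihood estimators from conditions on the random information.
- Kuchibhotla [7, Theorems 2.1 and 2.2] gives deterministic bounds on a root of the score, using Banach's fixed point theorem. These results locate a root, but do not assert that Newton's iterates reach it.
- Karimireddy, Stich and Jaggi [6] prove convergence of a damped Newton method when the Hessian varies little. Geyer's iteration is undamped.

What is new here is a single proof for all $k$ that constructs no maximizer or root, compares no function values, and quotes no fixed point or Newton convergence theorem. The device is to centre a ball at the maximizer of the *limiting quadratic*. One inequality then shows both that Newton's map sends this ball into a tiny concentric ball and that successive steps shrink geometrically.

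The ingredients are classical. Bounding a Newton step by the Taylor remainder of the preceding step is standard in the work of Kantorovich [5] and Bartle [1]. Geyer observes, at the end of his proof of Lemma B.2, that the Newton map is uniformly close to a constant. He uses this only to locate the maximizer, after convergence has been established. We put that observation first. We also keep his use of the mapping theorem and the idea, due to Le Cam, of obtaining normality from a change of measure.

Besides the mean value inequality and continuity of the matrix square root, the proof uses two textbook facts, both also used in [4].

- **Mapping theorem** [3, Theorem 2.7]. If $X_n\Rightarrow X$, and $h$ is a Borel map between metric spaces that is almost surely continuous at $X$, then $h(X_n)\Rightarrow h(X)$.
- **Uniqueness of Laplace transforms** [2, §§29–30]. If two finite measures on $\mathbb R^p$ give $x\mapsto e^{t'x}$ the same finite integral for every $t\in\mathbb R^p$, then they are equal.

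## 3. The proof

### Step 1. One inequality, used twice

**Lemma.** *Let $f\in C^2$, and let $B$ be the closed ball with centre $m$ and radius $r$. Suppose that $\lambda>0$, that $H_f(x)\succeq\lambda I$ and $\|H_f(x)-H_f(y)\|\le\omega$ for all $x,y\in B$, and that*
$$
\rho:=\frac{|\nabla f(m)|+\omega r}{\lambda}<r .
$$
*Then for all $x\in B$ and $1\le k\le\infty$, the point $N_f^k(x)$ exists and $|N_f^k(x)-m|\le\rho$.*

*Proof.* Drop the subscript $f$. For $x\in B$, the map $u\mapsto\nabla f(u)+H(x)u$ equals $H(x)N(x)$ at $u=x$, and its derivative $H(x)-H(u)$ has norm at most $\omega$ on $B$. By the mean value inequality,
$$
\bigl|\nabla f(v)-H(x)\bigl(N(x)-v\bigr)\bigr|\le\omega|v-x|\qquad(x,v\in B). \tag{3}
$$

Take $v=m$. This gives $\lambda|N(x)-m|\le|\nabla f(m)|+\omega r=\lambda\rho$. So $N$ maps $B$ into the concentric closed ball of radius $\rho<r$, which settles every finite $k$.

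Take $v=N(x)$, now known to lie in $B$. This gives $\lambda|N(v)-v|\le|\nabla f(v)|\le\omega|v-x|$. So each step is at most $\omega/\lambda\le\rho/r<1$ times as long as the preceding one. The iterates are therefore Cauchy, and their limit lies in the same closed ball of radius $\rho$. ∎

### Step 2. Joint convergence

Writing $y=N_f^k(x)$, define
$$
T_k(f,x)=\bigl(H_f(x),\ H_f(y),\ y,\ H_f(y)^{1/2}y\bigr).
$$
Let $f_n\to f$ in $C^2$, where $f(t)=t'z-\frac12t'At$ with $A$ positive definite, and let $(x_n)$ be bounded. Choose a closed ball $B$ of positive radius, centred at $m=A^{-1}z$, that contains every $x_n$. Then
$$
\varepsilon_n:=\sup_B\|H_{f_n}-A\|\to0,\qquad \nabla f_n(m)\to\nabla f(m)=0 .
$$
For large $n$ the Lemma applies to $f_n$, with $\lambda$ half the least eigenvalue of $A$, with $\omega=2\varepsilon_n$, and with $\rho\to0$. Thus $y_n=N_{f_n}^k(x_n)$ exists, lies in $B$, and tends to $m$. Both $H_{f_n}(x_n)$ and $H_{f_n}(y_n)$ are within $\varepsilon_n$ of $A$, so
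$$
T_k(f_n,x_n)\to T(f):=\bigl(A,\ A,\ A^{-1}z,\ A^{-1/2}z\bigr). \tag{4}
$$
Constant sequences show that $T_k(f,x)=T(f)$. Hence $(f,x)\mapsto(f,x,T_k(f,x))$ is almost surely continuous at $(q,\tilde\delta)$, and the mapping theorem gives (2).

### Step 3. Normality

Let $\xi\sim\mathcal N(0,I)$ be independent of $K$, and let $S$ be a bounded Borel set of matrices. Use in turn (1), the invariance of the law of $K$, and the Gaussian moment generating function. For every $t$,
$$
E_0\bigl[1_S(K)e^{t'Z}\bigr]
=E_t\bigl[1_S(K)e^{t'Kt/2}\bigr]
=E_0\bigl[1_S(K)e^{t'Kt/2}\bigr]
=E\bigl[1_S(K)e^{t'K^{1/2}\xi}\bigr].
$$
These quantities are finite because $S$ is bounded. By uniqueness of Laplace transforms,
$$
P_0(K\in S,\ Z\in\cdot\,)=P(K\in S,\ K^{1/2}\xi\in\cdot\,).
$$
As $S$ is arbitrary, $(K,Z)$ has the law of $(K,K^{1/2}\xi)$. So $(K,K^{-1/2}Z)$ has the law of $(K,\xi)$. This completes the proof of the Theorem. ∎

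## 4. Tight starting points and arbitrary stopping

This section is not needed for the Theorem. In Lemma C.2, Geyer weakens joint convergence of the starting points to tightness, using both halves of Prohorov's theorem and a subsequence argument. Our estimate gives this directly. Since it is uniform in $k$, it also allows the number of steps to depend on the data.

**Proposition.** *Suppose $q_n\Rightarrow q$ in $C^2$, with $q$ as in the Theorem, and suppose $(\tilde\delta_n)$ is tight. Let $k_n$ be any random variables with values in $\{1,2,\dots,\infty\}$. Then*
$$
W_n:=\bigl(q_n,\ T_{k_n}(q_n,\tilde\delta_n)\bigr)\Rightarrow\bigl(q,\ T(q)\bigr).
$$

*Proof.* We use the portmanteau criterion [3, Theorem 2.1]: $X_n\Rightarrow X$ if and only if $\limsup_n P(X_n\in F)\le P(X\in F)$ for every closed set $F$.

Fix a closed set $F$ and $R>0$. Let $C$ be the closure in $C^2$ of
$$
\{f:\ (f,T_k(f,x))\in F\text{ for some }k\text{ and some }x\text{ with }|x|\le R\}.
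$$
The bounds in Step 2 do not involve $k$, so (4) remains true when $k$ varies with $n$. Consequently, almost surely, $q\in C$ implies $(q,T(q))\in F$. Hence
$$
\begin{aligned}
\limsup_n P(W_n\in F)
&\le\limsup_n P(q_n\in C)+\sup_nP(|\tilde\delta_n|>R)\\
&\le P\bigl((q,T(q))\in F\bigr)+\sup_nP(|\tilde\delta_n|>R).
\end{aligned}
$$
Let $R\to\infty$. ∎

## 5. Comparison with the original proof

| Task | In [4] | Here |
|---|---|---|
| Control one step | Lemmas 4.1 and 4.2 | (3) at $v=m$ |
| Keep all iterates where the Hessian is controlled | A level-set condition, limits of boundary suprema, and Veselić's results | The same substitution |
| Prove that the iterates converge | Construction of an interior maximizer, and Veselić's results | (3) at $v=N(x)$ |
| Locate their limit | Lemma B.1 and a separate argument with the fixed points of Newton's map | The small ball is closed |
| Prove normality | Conditional moment generating functions, the conditional law, then removal of the conditioning | One unconditional identity |

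For the one-step estimator alone, Geyer's argument was already short, and the saving is modest. The main saving is in the full theorem. The iterated estimator previously needed its own appendix and an external convergence theorem, and now needs only the last paragraph of the proof of the Lemma.

Nothing is lost by not constructing a maximizer. In the Lemma the iterates $x_j=N^j(x)$ satisfy $|\nabla f(x_{j+1})|\le\omega|x_{j+1}-x_j|\to0$. Their limit is therefore a critical point, and by strict concavity it is the unique maximizer of $f$ on $B$.
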